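\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\lt}{\mathcal{L}^3}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\nuo}{\nu_{\pa\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title[Local minimality of the quadruple junction.]{A short proof of local minimality for the quadruple junction in $3$d.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adimurthi and Sternberg showed that a tetrahedral cone cuts a suitably deformed ball in $\R^3$ into an isolated $L^1$ local minimizer of weighted perimeter. They deduced that the vector Allen-Cahn energy has local minimizers with a quadruple junction. We give a short proof of their theorem, using only the Gauss-Green formula, the Sobolev inequality and the projections of a tetrahedron onto its faces. The proof applies whenever the six weights are the edge lengths of a non-degenerate tetrahedron.
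\end{abstract}

\maketitle

\section{Introduction.}

We give a new proof of the main theorem of \cite{AS}: in a domain $\Omega\subset\R^3$ whose boundary has troughs along a tetrahedral cone, the partition cut out by the cone is an isolated $L^1$ local minimizer of weighted perimeter. The proof is considerably shorter than the original one, and it asks less of the weights.

The question comes from the vector Allen-Cahn energy
\[
E_\e(u):=\int_\Omega\frac{\e}{2}|\nabla u|^2+\frac1\e W(u)\,dx,\qquad u:\Omega\to\R^3,
\]
where the potential $W\geq0$ has exactly four zeros $p_1,\dots,p_4$. For three wells in the plane, local minimizers with a triple junction were found in \cite{SZ}, and entire minimizing solutions without symmetry in \cite{AG,SS}. For four wells in space, symmetric entire solutions go back to \cite{GS}, while \cite{AS} treats bounded domains and needs no symmetry of $W$.

The limit of $E_\e$ as $\e\to0$ is identified in \cite{Baldo}. Under mild hypotheses on $W$, families of bounded energy are precompact in $L^1$, and $E_\e$ $\Gamma$-converges in $L^1$ to
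\begin{equation}\label{E0}
E_0(\mt):=\sum_{j<k}c_{jk}\,\h^2(\pa^*T_j\cap\pa^*T_k\cap\Omega).
\end{equation}
Here a partition $\mt=(T_1,\dots,T_4)$ of $\Omega$ is identified with the map $\sum_jp_j\chi_{T_j}$, and $c_{jk}$ is the distance from $p_j$ to $p_k$ in the metric $\sqrt{2W(u)}\,|du|$. As in \cite{AS}, we take these two properties of $E_\e$ as our assumptions on $W$. They enter only in Theorem \ref{pde}.

Our one assumption on the weights is that
\begin{equation}\label{tetra}
c_{ij}=|A_i-A_j|\quad\text{for affinely independent points }A_1,\dots,A_4\in\R^3.
\end{equation}
Equivalently, the matrix $M:=(c_{1i}^2+c_{1j}^2-c_{ij}^2)_{2\le i,j\le4}$, with $c_{ii}:=0$, is positive definite \cite{Sch}. The tetrahedral cone $\cone$ is the union of the boundaries of the regions
\[
\tilde S_i:=\{x\in\R^3:\ x\cdot A_i>x\cdot A_j\ \text{ for all }j\ne i\}.
\]
Its unit normal pointing from $\tilde S_i$ into $\tilde S_j$ is $n_{ij}:=(A_j-A_i)/c_{ij}$. We set $S_i:=\tilde S_i\cap\Omega$ and $\ms:=(S_1,\dots,S_4)$.

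The main result, Theorem \ref{main}, says that $\ms$ is an isolated $L^1$ local minimizer of $E_0$ in every domain satisfying the trough condition \eqref{trough}. This is \cite[Theorem 3.1]{AS}, where it is assumed in addition that
\begin{equation}\label{close}
c_{ij}=c_i+c_j\quad\text{and}\quad c_i>\tfrac12c_j\qquad\text{for all }i\neq j.
\end{equation}
Condition \eqref{close} implies \eqref{tetra}; see Remark \ref{weights}. It describes a four-parameter family of weights, whereas \eqref{tetra} describes an open subset of $\R^6$.

Given the compactness and $\Gamma$-convergence above, \cite[Theorem 4.1]{KS} states that every isolated $L^1$ local minimizer of $E_0$ is the $L^1$ limit of $L^1$ local minimizers of $E_\e$. So Theorem \ref{main} and the domain of Section \ref{construct} yield the following extension of \cite[Theorem 1.1]{AS}.

\begin{Theorem}\label{pde}
Assume \eqref{tetra}. There is a smooth domain $\Omega$, which can be taken arbitrarily close to the unit ball, on which $E_\e$ has an $L^1$ local minimizer $u_\e$ for every small $\e$, with $u_\e\to\sum_ip_i\chi_{S_i}$ in $L^1(\Omega)$ as $\e\to0$.
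\end{Theorem}

The proof in \cite{AS}, the only earlier one we know, begins by minimizing $E_0$ in an $L^1$ ball about $\ms$. The minimizer is confined near $\pa\Omega$ by a boundary version of the infiltration lemma of \cite{Leo} and \cite[Lemma 30.2]{Maggi}. This takes three separate cut-and-paste arguments, for the boundary away from the cone, near the triple points and near the troughs, and it is the source of \eqref{close}. The constant paired calibration $(A_1,\dots,A_4)$ of Lawlor and Morgan \cite{LM} and a planarity lemma from \cite{SZ} then finish the proof.

We keep the plan of \cite{SZ,AS}, which is to confine the competitor and then apply the constant calibration. But we obtain the confinement from the calibration identity itself. At each point we project the vertices $A_j$ onto the face of the tetrahedron spanned by the phases of $\ms$ that are nearby. Convexity gives the boundary term the right sign, and the projection strictly shortens every edge that involves a distant phase. This yields one inequality, valid on all of $\Omega$ for every competitor with $E_0(\mt)\le E_0(\ms)$. No auxiliary minimization, surgery or division into cases is needed. One more use of the Gauss-Green formula replaces the planarity lemma.

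The closest precedent for this method is the work of Fischer, Hensel, Laux and Simon. In \cite{FHLS2} they prove $L^1$ local minimality of planar networks with fixed boundary values by cutting off a paired calibration and absorbing its divergence into the energy excess. The idea of using the simplex to assign shortened vectors to locally absent phases is also theirs; see \cite{FHLS1,FHLS2}. The iteration we use is De Giorgi's, which appears in connection with elimination lemmas in, for example, \cite{CN}. What we add is the explicit formula \eqref{xi}, which respects the free boundary, and the short argument built on it.

\medskip
\noindent\underline{Organization of the paper:} Section \ref{prelim} fixes notation, proves two elementary lemmas and states the condition on $\Omega$. Section \ref{mainsec} proves the confinement result, Theorem \ref{confine}, and then Theorem \ref{main}. Section \ref{construct} constructs an admissible domain.

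\section{Preliminaries.}\label{prelim}

\subsection{Partitions of finite perimeter.}
Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain containing the origin, with outer unit normal $\nuo$. A partition $\mt=(T_1,\dots,T_4)$ consists of four subsets of $\Omega$ of finite perimeter which, up to Lebesgue null sets, are disjoint and cover $\Omega$. We write $\lt(\mt\Delta\ms):=\sum_j\lt(T_j\Delta S_j)$. Reduced boundaries are taken in $\R^3$, and we put
\[
\Sigma_{jk}:=\pa^*T_j\cap\pa^*T_k\cap\Omega\quad(j\ne k),\qquad
\Gamma_{ij}:=\pa^*S_i\cap\pa^*T_j\cap\pa\Omega .
\]
On $\Sigma_{jk}$ we denote the outer normal of $T_j$ by $\nu_{jk}=-\nu_{kj}$.

We use two standard facts. First, up to $\h^2$-null sets, the sets $\Sigma_{jk}$ with $k\ne j$ partition $\pa^*T_j\cap\Omega$, and the sets $\pa^*T_j\cap\pa\Omega$ partition $\pa\Omega$ \cite[Theorem 4.17]{AFP}. For a Lipschitz vector field $X$ on $\overline\Omega$, the Gauss-Green formula therefore reads
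\begin{equation}\label{GG}
\int_{T_j}\dive X\,dx=\int_{\pa^*T_j\cap\pa\Omega}X\cdot\nuo\,d\h^2+\sum_{k\ne j}\int_{\Sigma_{jk}}X\cdot\nu_{jk}\,d\h^2 .
\end{equation}
Second, we have the Sobolev inequality \cite[Corollary 3.49]{AFP}
\begin{equation}\label{sob}
\|f\|_{L^{3/2}(\Omega)}\le C_\Omega\big(|Df|(\Omega)+\|f\|_{L^1(\Omega)}\big)\qquad\text{for }f\in BV(\Omega).
\end{equation}

\subsection{Two elementary lemmas.}
The first is the paired calibration computation of \cite{LM}, with all terms retained.

\begin{Lemma}\label{identity}
For every partition $\mt$ and all Lipschitz vector fields $\xi_1,\dots,\xi_4$ on $\overline\Omega$,
\begin{equation}\label{id}
\begin{aligned}
E_0(\mt)-E_0(\ms)={}&\sum_{j<k}\int_{\Sigma_{jk}}\big(c_{jk}-(\xi_k-\xi_j)\cdot\nu_{jk}\big)\,d\h^2\\
&+\sum_{i,j}\int_{\Gamma_{ij}}(\xi_j-A_i)\cdot\nuo\,d\h^2-\sum_j\int_{T_j}\dive\xi_j\,dx .
\end{aligned}
\end{equation}
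\end{Lemma}

\begin{proof}
Taking $X=\xi_j$ in \eqref{GG} and summing over $j$ gives
\[
\sum_{j<k}\int_{\Sigma_{jk}}(\xi_k-\xi_j)\cdot\nu_{jk}\,d\h^2=\sum_{i,j}\int_{\Gamma_{ij}}\xi_j\cdot\nuo\,d\h^2-\sum_j\int_{T_j}\dive\xi_j\,dx .
\]
The same computation for $\ms$ and the constant fields $A_i$ gives $E_0(\ms)=\sum_{i,j}\int_{\Gamma_{ij}}A_i\cdot\nuo\,d\h^2$. These two equations and \eqref{E0} yield \eqref{id}.
\end{proof}

For a nonempty set $I\subset\{1,2,3,4\}$, let $\Pi_I$ be the nearest-point projection of $\R^3$ onto the convex hull of $\{A_i:i\in I\}$.

\begin{Lemma}\label{proj}
There is $\kappa>0$ such that for all nonempty $I$ and all $j\ne k$,
\[
|\Pi_IA_j-\Pi_IA_k|\le c_{jk}-\kappa\big(\mathbf 1_{\{j\notin I\}}+\mathbf 1_{\{k\notin I\}}\big).
\]
\end{Lemma}

\begin{proof}
If $j,k\in I$, equality holds. There are finitely many other cases, so by symmetry it is enough to show that $a:=\Pi_IA_j-\Pi_IA_k$ is strictly shorter than $b:=A_j-A_k$ when $j\notin I$. A projection onto a convex set satisfies $(A_j-\Pi_IA_j)\cdot a\ge0\ge(A_k-\Pi_IA_k)\cdot a$. Hence $(b-a)\cdot a\ge0$, and so $|b|^2\ge|a|^2+|b-a|^2$. Finally $a\neq b$, since otherwise $A_j=A_k+\Pi_IA_j-\Pi_IA_k$ would lie in the plane of the other three vertices.
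\end{proof}

\subsection{The condition on the domain.}
For $i\ne j$ let $\gamma_{ij}:=\pa S_i\cap\pa S_j\cap\pa\Omega$. The hypothesis of \cite{AS} is that, for some $\eta>0$, all $i\ne j$ and $\h^2$-a.e.\ $x\in\pa S_i\cap\pa\Omega$ with $\dist(x,\gamma_{ij})<\eta$,
\begin{equation}\label{trough}
n_{ij}\cdot\nuo(x)>0\ \text{ if }x\notin\gamma_{ij},\qquad n_{ij}\cdot\nuo(x)=0\ \text{ if }x\in\gamma_{ij}.
\end{equation}

We restate this in terms of $d_j(x):=\dist(x,S_j)$. The set $\gamma_{ij}$ is $\h^2$-null, because $\nuo=\pm n_{ij}$ at almost every point where $\pa\Omega$ meets the plane $n_{ij}^\perp$. The compact set $\{x\in\pa S_i\cap\pa\Omega:\dist(x,\gamma_{ij})\ge\eta\}$ does not meet $\overline{S_j}$, so $d_j$ has a positive lower bound on it. Hence there is $\rho\in(0,1]$ such that, for all $i\neq j$,
\begin{equation}\label{sign}
(A_j-A_i)\cdot\nuo>0\qquad\h^2\text{-a.e. on }\pa S_i\cap\pa\Omega\cap\{d_j\le\rho\}.
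\end{equation}

\section{The main result.}\label{mainsec}

In this section the weights satisfy \eqref{tetra} and $\Omega$ satisfies \eqref{trough}.

\begin{Theorem}\label{main}
There is $\delta>0$ such that every partition $\mt$ of $\Omega$ with $0<\lt(\mt\Delta\ms)\le\delta$ satisfies $E_0(\mt)>E_0(\ms)$.
\end{Theorem}

We first show that each phase of a competitor that does as well as $\ms$ stays within distance $\rho$ of the corresponding phase of $\ms$.

\begin{Theorem}\label{confine}
There is $\delta>0$ such that, if $\lt(\mt\Delta\ms)\le\delta$ and $E_0(\mt)\le E_0(\ms)$, then $\lt(T_j\cap\{d_j>\rho\})=0$ for every $j$.
\end{Theorem}

\begin{proof}
The constants $C$ and $K$ below depend only on $\Omega$ and the tetrahedron. Let
\[
m(s):=\sum_j\lt\big(T_j\cap\{d_j>s\}\big).
\]
This function is nonincreasing, $m(0)\le\delta$, and we must show that $m(\rho)=0$.

For $x\in\overline\Omega$ and $r>0$, the set $I_r(x):=\{k:d_k(x)<r\}$ is nonempty. Fix $0\le s<t\le\rho$ and define
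\begin{equation}\label{xi}
\xi_j(x):=\frac1{t-s}\int_s^t\Pi_{I_r(x)}A_j\,dr,\qquad
\phi_j(x):=\frac1{t-s}\int_s^t\mathbf 1_{\{j\notin I_r(x)\}}\,dr .
\end{equation}
The sets $I_r(x)$ and $I_r(y)$ differ only if $r$ lies between $d_k(x)$ and $d_k(y)$ for some $k$, and these $r$ have measure at most $4|x-y|$. So $\xi_j$ and $\phi_j$ are Lipschitz with constant $C/(t-s)$. On $\{d_j\le s\}$ we have $\xi_j=A_j$ and $\phi_j=0$, so their gradients vanish almost everywhere on this set. On $\{d_j\ge t\}$ we have $\phi_j=1$. Since $0\le\phi_j\le1$ and $t-s\le1$, it follows that
\begin{equation}\label{bulk}
\sum_j\int_{T_j}\big(|\dive\xi_j|+|\nabla\phi_j|+\phi_j\big)\,dx\le\frac{C\,m(s)}{t-s}.
\end{equation}

Now insert the fields $\xi_j$ in \eqref{id}. Averaging Lemma \ref{proj} over $r$ gives $|\xi_k-\xi_j|\le c_{jk}-\kappa(\phi_j+\phi_k)$. Hence the first sum in \eqref{id} is at least
\[
\kappa\sum_{j<k}\int_{\Sigma_{jk}}(\phi_j+\phi_k)\,d\h^2=\kappa\sum_j\int_{\pa^*T_j\cap\Omega}\phi_j\,d\h^2 .
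\]
The second sum is nonnegative. Indeed, by \eqref{sign}, for almost every $x\in\pa S_i\cap\pa\Omega$ and all $r\le\rho$, the half-space $\{y:(y-A_i)\cdot\nuo(x)\ge0\}$ contains every $A_k$ with $k\in I_r(x)$. Being convex, it contains $\Pi_{I_r(x)}A_j$, and therefore also $\xi_j(x)$. The third sum is controlled by \eqref{bulk}. As $E_0(\mt)\le E_0(\ms)$, we obtain
\begin{equation}\label{cacc}
\sum_j\int_{\pa^*T_j\cap\Omega}\phi_j\,d\h^2\le\frac{C\,m(s)}{t-s}.
\end{equation}

The function $f_j:=\phi_j\chi_{T_j}$ equals $1$ on $T_j\cap\{d_j>t\}$, and
\[
|Df_j|(\Omega)\le\int_{\pa^*T_j\cap\Omega}\phi_j\,d\h^2+\int_{T_j}|\nabla\phi_j|\,dx .
\]
Thus \eqref{sob}, \eqref{bulk} and \eqref{cacc} give
\begin{equation}\label{DG}
m(t)^{2/3}\le\sum_j\|f_j\|_{L^{3/2}(\Omega)}\le\frac{K\,m(s)}{t-s}\qquad\text{for all }0\le s<t\le\rho .
\end{equation}

Choose $\delta:=\big(\rho/(8K)\big)^3$ and put $s_n:=(1-2^{-n})\rho$. Then $m(s_n)\le8^{-n}\delta$ for all $n\geq0$. This is true for $n=0$, and if it is true for $n$, then \eqref{DG} gives
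\[
m(s_{n+1})^{2/3}\le\frac{2^{n+1}K}{\rho}\,8^{-n}\delta=\big(8^{-n-1}\delta\big)^{2/3}.
\]
Hence $m(\rho)\le m(s_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ from Theorem \ref{confine}, and suppose that $\lt(\mt\Delta\ms)\le\delta$ and $E_0(\mt)\le E_0(\ms)$. We show that $\lt(\mt\Delta\ms)=0$. With the constant fields $\xi_j=A_j$, identity \eqref{id} gives
\[
0\ge\sum_{j<k}c_{jk}\int_{\Sigma_{jk}}(1-n_{jk}\cdot\nu_{jk})\,d\h^2+\sum_{i\ne j}\int_{\Gamma_{ij}}(A_j-A_i)\cdot\nuo\,d\h^2 .
\]
The integrands in the first sum are nonnegative. Theorem \ref{confine} shows that $\pa^*T_j\subset\{d_j\le\rho\}$, so by \eqref{sign} the integrands in the second sum are positive almost everywhere. Therefore
\begin{equation}\label{eq}
\nu_{jk}=n_{jk}\ \ \h^2\text{-a.e. on }\Sigma_{jk},\qquad\h^2(\Gamma_{ij})=0\ \text{ for }i\ne j .
\end{equation}

Fix $i\ne j$, and let $e$ be the outer unit normal of a two-dimensional face of the tetrahedron that contains $A_i$ and $A_j$. Then $e\cdot n_{ji}=0$, and $e\cdot n_{jk}\le0$ for all $k\neq j$. The function
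\[
\psi(x):=\max\{x\cdot n_{ji},0\}\,\exp(x\cdot e)
\]
satisfies $\dive(\psi e)=\psi\geq0$. It vanishes on $\overline{S_j}$, and hence, by \eqref{eq}, almost everywhere on $\pa^*T_j\cap\pa\Omega$. So \eqref{GG} with $X=\psi e$ and \eqref{eq} give
\[
\int_{T_j}\psi\,dx=\sum_{k\ne j}\int_{\Sigma_{jk}}\psi\,e\cdot n_{jk}\,d\h^2\le0 .
\]
Since $\psi>0$ on $S_i$, we conclude that $\lt(T_j\cap S_i)=0$. This holds for all $i\ne j$, so $\lt(\mt\Delta\ms)=0$.
\end{proof}

\begin{Remark}\label{weights}
\upshape
To see that the weights of \cite{AS} are covered, assume \eqref{close}, which forces all $c_i>0$. Let $y\in\R^4$ be nonzero with $\sum_iy_i=0$, and put $z_i:=c_iy_i$. The quadratic form of $M$ at $(y_2,y_3,y_4)$ equals
\[
-\sum_{i\neq j}c_{ij}^2y_iy_j=4|z|^2-2\Big(\sum_iz_i\Big)^2 .
\]
With $c_{\min}:=\min_ic_i$ we have $\sum_iz_i=\sum_i(1-c_{\min}/c_i)z_i$, and the four coefficients lie in $[0,\frac12)$. So $(\sum_iz_i)^2\le|z|^2$ by the Cauchy-Schwarz inequality. Thus $M$ is positive definite and \eqref{tetra} holds.
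\end{Remark}

\section{Construction of an admissible domain.}\label{construct}

Theorem \ref{pde} requires one domain satisfying \eqref{trough}. An explicit $C^1$ example is given in \cite[Section 4]{AS}. To keep the paper self-contained, we construct a smooth one for arbitrary weights satisfying \eqref{tetra}.

Let $e_l$ be the outer unit normal of the face of the tetrahedron opposite $A_l$. For $\{i,j,k,l\}=\{1,2,3,4\}$, the set $\cone_{ij}:=\pa\tilde S_i\cap\pa\tilde S_j$ is the sector spanned by $e_k$ and $e_l$ in the plane $n_{ij}^\perp$. Let $\pi_{ij}$ be the orthogonal projection onto this plane. In what follows, neighborhoods are open cones in $\R^3\setminus\{0\}$, and cutoff functions are smooth and homogeneous of degree zero.

Fix $\lambda\in(0,\frac12)$. By gluing the functions $x\cdot e_l$ to $|x|$ with cutoffs, we obtain a smooth, positively one-homogeneous function $g$ on $\R^3\setminus\{0\}$ with $g(x)=x\cdot e_l$ near each ray $\R_+e_l$ and $|g-1|<\lambda$ on $\bbS^2$. On a thin neighborhood of $\cone_{ij}\setminus\{0\}$, set $h:=g\circ\pi_{ij}$. If these six neighborhoods are thin enough, two of them overlap only near a common ray $\R_+e_l$, where both definitions give $h(x)=x\cdot e_l$. So $h$ is well defined near $\cone\setminus\{0\}$, and we may assume that $|h-1|<\lambda$ on the part of $\bbS^2$ where it is defined. Gluing $h$ to $|x|$ with a cutoff equal to $1$ near $\cone\setminus\{0\}$ extends it to $\R^3\setminus\{0\}$ with the same bound. Define
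\[
F(x):=h(x)-\lambda|x|,\qquad F(0):=0,\qquad\Omega:=\{F<1\}.
\]

Since $1-2\lambda<F<1$ on $\bbS^2$, the set $\Omega$ is star-shaped and lies between the balls of radii $1$ and $(1-2\lambda)^{-1}$. On $\pa\Omega$ we have $x\cdot\nabla F=F=1$, so $\pa\Omega$ is smooth and $\nuo=\nabla F/|\nabla F|$. Near $\gamma_{ij}=\cone_{ij}\cap\pa\Omega$ the function $h$ is constant in the direction $n_{ij}$, and hence
\[
n_{ij}\cdot\nabla F(x)=-\lambda\,\frac{n_{ij}\cdot x}{|x|}.
\]
For $x\in\pa S_i\cap\pa\Omega$ the right side is nonnegative, and it vanishes exactly when $x\in\gamma_{ij}$. This proves \eqref{trough} and completes the proof of Theorem \ref{pde}.

\begin{thebibliography}{FHLS2}

\bibitem[AS]{AS}
A.~Adimurthi and P.~Sternberg, \emph{Local minimizers in $3$d of vector Allen-Cahn with a quadruple junction}, arXiv:2502.17687.

\bibitem[AG]{AG}
N.~D. Alikakos and Z.~Geng, \emph{On the triple junction problem on the plane without symmetry hypotheses}, arXiv:2210.17134.

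\bibitem[AFP]{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[Ba]{Baldo}
S.~Baldo, \emph{Minimal interface criterion for phase transitions in mixtures of Cahn-Hilliard fluids}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 67--90.

\bibitem[CN]{CN}
A.~Cesaroni and M.~Novaga, \emph{Periodic partitions with minimal perimeter}, arXiv:2212.11545.

\bibitem[FHLS1]{FHLS1}
J.~Fischer, S.~Hensel, T.~Laux and T.~M. Simon, \emph{The local structure of the energy landscape in multiphase mean curvature flow: Weak-strong uniqueness and stability of evolutions}, arXiv:2003.05478.

\bibitem[FHLS2]{FHLS2}
J.~Fischer, S.~Hensel, T.~Laux and T.~M. Simon, \emph{Local minimizers of the interface length functional based on a concept of local paired calibrations}, arXiv:2212.11840.

\bibitem[GS]{GS}
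C.~Gui and M.~Schatzman, \emph{Symmetric quadruple phase transitions}, Indiana Univ. Math. J. \textbf{57} (2008), 781--836.

\bibitem[KS]{KS}
R.~V. Kohn and P.~Sternberg, \emph{Local minimisers and singular perturbations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 69--84.

\bibitem[LM]{LM}
G.~Lawlor and F.~Morgan, \emph{Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms}, Pacific J. Math. \textbf{166} (1994), 55--83.

\bibitem[Le]{Leo}
G.~P. Leonardi, \emph{Infiltrations in immiscible fluids systems}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{131} (2001), 425--436.

\bibitem[Ma]{Maggi}
F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem[SS]{SS}
\'E.~Sandier and P.~Sternberg, \emph{Allen-Cahn solutions with triple junction structure at infinity}, arXiv:2305.13474.

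\bibitem[Sc]{Sch}
I.~J. Schoenberg, \emph{Remarks to Maurice Fr\'echet's article ``Sur la d\'efinition axiomatique d'une classe d'espace distanci\'es vectoriellement applicable sur l'espace de Hilbert''}, Ann. of Math. (2) \textbf{36} (1935), 724--732.

\bibitem[SZ]{SZ}
P.~Sternberg and W.~P. Ziemer, \emph{Local minimisers of a three-phase partition problem with triple junctions}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{124} (1994), 1059--1073.

\end{thebibliography}

\end{document}
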